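# The Decision Problem for the Logic of a Polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyhedral semantics interprets modal and intuitionistic formulas by piecewise linear regions, and so attaches a logic to every compact polyhedron. The logics determined so far, such as those of convex polyhedra, are finitely axiomatisable and decidable. We show that this fails in general: a complex made of six tetrahedra and one triangle has a $\Pi^0_1$-complete logic. On the positive side, we compute a finite axiomatisation for every polyhedron of dimension at most two and for every polyhedron in $\mathbb R^3$. It follows that all $d$-dimensional polyhedra in $\mathbb R^n$ have decidable logics if and only if $d\le2$ or $n\le3$. Finally, we prove that there are continuum many polyhedrally complete logics.

## 1. Introduction and Related Work

Logics of space are used to specify and check properties of images, meshes and other geometric data. Their common ancestor is the semantics of McKinsey and Tarski [MT44], in which formulas denote arbitrary subsets of a space and $\Box$ denotes interior. That semantics says little about shape, since all Euclidean spaces have the same logic. *Polyhedral semantics* [BMMP18] admits only piecewise linear regions. It assigns to each compact polyhedron $P$ a modal logic and an intermediate logic. Both reflect the geometry of $P$, and we write $\mathrm{Log}(P)$ for either.

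Determining these logics is a central task of the subject. The class of all polyhedra is treated in [BMMP18], planar polygons in [GGJKM18], and convex polyhedra in [ABGM23]. A classification of the logics of polyhedra in the plane was announced in [GJKU19]. The logics of classes of polyhedra are called *polyhedrally complete*. They are characterised in [ABGM24], where a countably infinite family of them is constructed.

A basic question has, to our knowledge, remained open: *is $\mathrm{Log}(P)$ always decidable, and is it always finitely axiomatisable?* There are reasons to expect so. The logic has finite depth, it has the finite model property, and $P$ has only finitely many local shapes. We show that the answer is negative, and determine the dimensions in which it is positive.

Our setting is that of the geometric model checking of Bezhanishvili, Ciancia, Gabelaia, Grilletti, Latella and Massink [BCG+22]. They replace a polyhedral model by its finite poset of cells, and a continuous path by a zigzag in that poset, called a $\pm$-path. They use this to evaluate formulas in a given model. We use the reduction to posets (Fact 2.4) to study all models on $P$ at once, and our zigzags resemble their $\pm$-paths.

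Our language has no reachability operator. Nevertheless, a curve along which three sheets meet can be forced to follow a prescribed zigzag. If the curve bounds a disc, the zigzag must be contractible, and contractibility is undecidable. Where no such branching occurs, only connectivity matters, and a finite axiomatisation results.

The contributions of this paper, each valid for both languages, are:

- an explicit three-dimensional polyhedron in $\mathbb R^4$ whose logic is undecidable and not recursively axiomatisable (Theorem 4.5);
- an algorithm that finitely axiomatises the logic of any complex of dimension at most three in which no triangle lies in three or more tetrahedra (Theorem 5.7);
- the exact range of dimensions and ambient dimensions in which all polyhedra have decidable logics (Corollary 5.8);
- continuum many polyhedrally complete logics, already in dimension two (Theorem 6.2).

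**Further related work.** Medvedev's logic [AK26, Paw26] and the logic of chequered sets [Xia26] were recently proved undecidable. They are logics of face posets of unbounded dimension, whereas here a single polyhedron is fixed and its triangulation varies. Undecidability over Euclidean polyhedra is known for languages with a connectedness predicate [KNPZ13]. The logic of all polyhedra with reachability is axiomatised in [BBCFG24].

We borrow several ideas. Encoding the word problem by a disc with a prescribed boundary loop is the method of [GK99, HR97] for distributed tasks. There the boundary condition is part of the input, while here it has to be enforced by a propositional formula. The regular elements of Section 5 come from the frame conditions for convex polyhedra in [GGJKM18, ABGM23]. Section 6 uses Jankov's method of antichains [Jan68].

**Outline.** Section 2 collects the results we rely on. Section 3 reduces validity to a question about links. Section 4 presents the undecidable polyhedron, Section 5 the finite axiomatisations, and Section 6 the counting result. Section 7 concludes. Proofs are given in Appendix A.

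## 2. Background

All posets and simplicial complexes are finite. We identify a complex $K$ with the poset of its non-empty simplexes under the face relation. The polyhedron $|K|$ is partitioned into *cells*, the relative interiors of the simplexes. We write $\mathrm{lk}(\sigma,K)$ for the link of $\sigma$, $*$ for the join, and $\Sigma$ for suspension. Links may be empty, and $\Sigma\emptyset$ is a pair of points.

**Definition 2.1 (Posets).** For an element $g$ of a poset $G$, let ${\uparrow}g=\{g'\mid g\le g'\}$ and $g^+={\uparrow}g\setminus\{g\}$. The *height* $\mathrm{ht}(g)$ is the largest $k$ for which there is a chain $g<g_1<\dots<g_k$. The height of a subset is the largest height of its elements. A subset is *connected* if any two of its elements are joined within it by a *zigzag*, that is, a sequence whose consecutive terms are comparable. The poset $G_\bot$ is $G$ with a new least element. A *p-morphism* is a map $h$ such that $h({\uparrow}x)={\uparrow}h(x)$ for all $x$.

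The link of a simplex $\sigma$ is isomorphic to $\sigma^+$. A p-morphism preserves connectedness, and it satisfies
$$\mathrm{ht}(h(x))\le \mathrm{ht}(x),\qquad |h(x)^+|\le|x^+|.$$
Moreover $h(x^+)=h(x)^+$ unless $h(x)\in h(x^+)$, and this exception cannot occur when $x$ and $h(x)$ have the same height.

We use the following standard piecewise linear (PL) topology. The *carrier* of a simplex of a subdivision of $K$ is the least simplex of $K$ containing it.

**Fact 2.2** ([Hud69]; [Lic99] for (e); [Zee64] for (f)).

(a) The carrier map from a subdivision of $K$ onto $K$ is a p-morphism.

(b) PL-homeomorphic complexes have isomorphic subdivisions. Given finitely many polyhedra in $|K|$, some subdivision of $K$ contains them all as subcomplexes.

(c) A subdivision of a subcomplex of $K$ extends to a subdivision of $K$.

(d) If a simplex $\tau$ of a subdivision has carrier $\sigma$, then its link is PL-homeomorphic to $\Sigma^{j}\,\mathrm{lk}(\sigma,K)$, where $j=\dim\sigma-\dim\tau$.

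(e) The complexes PL-homeomorphic to $K$ are those obtained from $K$ by finitely many stellar moves.

(f) A null-homotopic simplicial map from a cycle $C$ to a complex $Y$ extends to a simplicial map $D\to Y$, for some triangulated disc $D$ with boundary $C$.

**Definition 2.3 (Logic of a polyhedron).** Fix countably many atoms. A *polyhedral model* on $P$ interprets the atoms as unions of cells of a triangulation of $P$, and $\Box$ as interior. In the intuitionistic case, atoms denote open unions of cells and the connectives have their usual topological meaning. $\mathrm{Log}(P)$ is the set of formulas true everywhere in all such models.

**Fact 2.4** ([BCG+22, Theorem 4.4]; see also [BMMP18]). *If the atoms denote unions of cells of $K$, a formula holds at a point if and only if it holds at the corresponding simplex in the Kripke model on $K$. Hence $\mathrm{Log}(|K|)$ consists of the formulas valid in all subdivisions of $K$.*

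The same correspondence turns a path through a union of cells into a zigzag through the corresponding simplexes. Below, the *base logic* is $\mathsf{Grz}$ in the modal case and $\mathsf{IPC}$ in the intuitionistic case.

**Fact 2.5** (Jankov, Fine, Segerberg; see [CZ97]).

(a) From a rooted poset $F$ one can compute a formula $\chi(F)$ that is refuted in a poset if and only if some rooted up-set of that poset has a p-morphism onto $F$.

(b) There is a formula $\mathsf{bd}$ valid in exactly the posets of height at most $3$. Every logic (normal, in the modal case) that extends the base logic and contains $\mathsf{bd}$ is the logic of the finite rooted posets validating it.

## 3. Interpreting Formulas on Links

Truth at a point depends only on its neighbourhoods. So the logic of a polyhedron should be governed by finitely many links, and this section makes that precise.

**Definition 3.1.** We write $X\twoheadrightarrow G$ if some subdivision of the complex $X$ has a p-morphism onto the poset $G$. For a complex $K$, let
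$$\mathcal L(K)=\{\Sigma^j\,\mathrm{lk}(\sigma,K)\mid \sigma\in K,\ 0\le j\le\dim\sigma\}.$$

By Fact 2.2(a,b), the relation $X\twoheadrightarrow G$ depends only on the PL type of $X$.

**Lemma 3.2.** *Let $P=|K|$ and let $G$ be a poset. The following are equivalent.*

*(a) $\chi(G_\bot)\notin\mathrm{Log}(P)$.*

*(b) In some subdivision of $K$, the link of some simplex has a p-morphism onto $G$.*

*(c) $X\twoheadrightarrow G$ for some $X\in\mathcal L(K)$.*

*(d) $G_\bot$ validates $\mathrm{Log}(P)$.*

**Example 3.3.** Let $\Delta$ be a simplex and $T$ a three-element antichain. Every member of $\mathcal L(\Delta)$ is a ball, a sphere or empty, so it has at most two components. Hence $T_\bot$ does not validate $\mathrm{Log}(\Delta)$.

## 4. A Polyhedron with Undecidable Logic

**Definition 4.1.** Let $\Gamma$ be the complete bipartite graph on $\{c,d\}$ and $\{t_1,t_2,t_3\}$, together with an isolated vertex $w$. Let $K_0$ be the join of $\Gamma$ with an edge $uv$, and let $P_0=|K_0|$.

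The maximal simplexes of $K_0$ are the six tetrahedra $uvct_i$ and $uvdt_i$, and the triangle $uvw$. Since $\Gamma$ is planar, $P_0$ can be realised in $\mathbb R^4$.

An interior point of $uv$ has link $\Lambda=\Sigma\Gamma$. This complex consists of three discs with the common boundary circle $Z=\Sigma\{c,d\}$, and of an arc through $w$. The arc joins the two suspension points, which lie on $Z$ and which we call the *poles*.

We now build a poset of a similar shape, with an arbitrary complex in place of the discs.

**Definition 4.2.** Let $Y$ be a complex of dimension at most $2$, let $C$ be a cycle of length at least $3$, and let $\iota:C\to Y$ be simplicial. Fix distinct edges $a,b$ of $C$ with a common vertex $y_0$. The poset $G_\iota$ consists of the simplexes of $C$, the pairs $(\tau,i)$ with $\tau\in Y$ and $i\in\{1,2,3\}$, and one more element $z$. It is ordered as follows:

- $C$ and each of the three copies of $Y$ are ordered by *reverse* inclusion;
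- $\sigma<(\tau,i)$ whenever $\sigma\in C$ and $\tau\subseteq\iota(\sigma)$;
- $a<z$ and $b<z$.

A vertex $y$ of $C$ has exactly three elements strictly above it, all maximal. The only elements strictly below $y$ are its two edges, and every edge of $C$ has height $2$.

In a p-morphism from $\Lambda$ to $G_\iota$, only the poles can be sent to $a$ or $b$. If both values are taken, the circle $Z$ therefore passes through $a$ exactly once. The threefold branching prevents it from leaving $C$.

**Lemma 4.3.** *Let $X$ be a subdivision of $\Lambda$, and let $h:X\to G_\iota$ be a p-morphism whose image contains $a$ and $b$. Then $h$ maps the simplexes of $Z$ into $C$, and the induced map of circles has degree $\pm1$.*

Since $Z$ bounds a disc, this is possible only for contractible loops. The converse holds too.

**Proposition 4.4.** *The loop $\iota$ is null-homotopic if and only if $G_\iota$ has an up-set $H$, containing $a$ and $b$, such that $H_\bot$ validates $\mathrm{Log}(P_0)$.*

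**Theorem 4.5.** *$\mathrm{Log}(P_0)$ is $\Pi^0_1$-complete. In particular, it is undecidable and has no recursively enumerable axiomatisation.*

## 5. Finite Axiomatisation of Unbranched Polyhedra

The construction above needs triangles that lie in three tetrahedra. We now show that without them the logic is finitely axiomatisable.

**Definition 5.1.** A complex is *unbranched* if it has dimension at most $3$ and each triangle lies in at most two tetrahedra.

This covers all complexes of dimension at most $2$ and all complexes in $\mathbb R^3$. By Fact 2.2(d), the property passes to subdivisions, and for unbranched $K$ every $X\in\mathcal L(K)$ satisfies:

$(\ast)$ *$X$ has dimension at most $2$, and each edge lies in at most two triangles.*

Fix such an $X$. Its *nodes* are its non-isolated vertices. Its *pieces* are the components of $|X|$ with the nodes removed, so each piece is a point, an open edge or a surface. A *corner* is a pair $(x,\ell)$, where $x$ is a node and $\ell$ is a component of its link. Thus $\ell$ is a point, a path or a cycle. Each corner opens into a single piece $Q(x,\ell)$, of dimension $\dim\ell+1$.

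Posets have a matching decomposition.

**Definition 5.2.** Let $G$ have height at most $2$. An element $g$ is *regular* if either

- $\mathrm{ht}(g)\le1$ and $|g^+|\le2$, or
- $\mathrm{ht}(g)=2$, and $g^+$ is connected and consists of regular elements.

Otherwise $g$ is *singular*. The regular elements form an up-set, whose components are the *regions* of $G$. The *sectors* of a singular element $g$ are the components of $g^+$.

**Definition 5.3 (Plan).** A *plan* for $G$ on $X$ assigns a region $r(Q)$ to each piece $Q$. It assigns to each node $x$ a value $g(x)$, which is a region or a singular element. If $g(x)$ is singular, it also assigns a sector $s(x,\ell)$ of $g(x)$ to each corner at $x$. We require:

1. If $g(x)$ is a region, then $r(Q(x,\ell))=g(x)$ for every corner at $x$.
2. If $g(x)$ is singular, then $s(x,\ell)\subseteq r(Q(x,\ell))$ for every corner at $x$. Moreover, each sector $s$ of $g(x)$ equals $s(x,\ell)$ for some corner with $\dim\ell\ge\mathrm{ht}(s)$.
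3. Each singular element is the value of a node. Each region $r$ equals $r(Q)$ for some piece with $\dim Q\ge\mathrm{ht}(r)$.

A plan mentions no subdivision, so its existence can be decided by a finite search.

**Proposition 5.4.** *Let $X$ satisfy $(\ast)$ and let $G$ have height at most $2$. Then $X\twoheadrightarrow G$ if and only if there is a plan for $G$ on $X$.*

**Example 5.5.** Let $G$ consist of an element $g$ below two disjoint two-element chains. Then $g$ is singular, and each chain is both a sector and a region. There is a plan on two triangles sharing a vertex. There is none on a triangle with an edge attached at a vertex, because both sectors need a one-dimensional corner.

The absence of a plan is always visible in a quotient of bounded size.

**Lemma 5.6.** *From an unbranched complex $K$ one can compute a number $M$ with the following property. If a poset of height at most $2$ has no plan on any member of $\mathcal L(K)$, then it has a p-morphic image with at most $M$ elements that has no such plan either.*

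**Theorem 5.7.** *Let $K$ be unbranched. Then $\mathrm{Log}(|K|)$ is axiomatised over the base logic by $\mathsf{bd}$ and the formulas $\chi(G_\bot)$, where $G$ has height at most $2$, at most $M$ elements, and no plan on any member of $\mathcal L(K)$. This finite axiomatisation is computable from $K$, and the logic is decidable.*

**Corollary 5.8.** *For $d\le n$, the following are equivalent.*

*(a) Every $d$-dimensional polyhedron in $\mathbb R^n$ has a decidable logic.*

*(b) Every $d$-dimensional polyhedron in $\mathbb R^n$ has a finitely axiomatisable logic.*

*(c) $d\le2$ or $n\le3$.*

## 6. Counting Polyhedral Logics

The logic of a class of polyhedra is the intersection of the logics of its members. In dimension at most one, Lemma 3.2 shows that this logic depends only on the supremum of the vertex degrees, so there are countably many. In dimension two the picture changes, although each individual polyhedron is covered by Theorem 5.7.

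For a prime $p\ge7$, let $\Gamma_p$ be the graph on $\mathbb Z/p$ in which $i$ is adjacent to $i\pm1$ and $i\pm2$.

**Lemma 6.1.** *If $\Gamma_p\twoheadrightarrow\Gamma_q$, then $p=q$.*

**Theorem 6.2.** *There are $2^{\aleph_0}$ logics of classes of two-dimensional polyhedra.*

## 7. Conclusions and Future Work

The passage to finite posets of cells, which makes a single polyhedral model easy to check, also governs validity on a polyhedron. For unbranched polyhedra, including all meshes in $\mathbb R^3$, it yields a finite axiomatisation. With branching, the basic modal language can already express that a loop is contractible.

We have not classified the branched polyhedra individually. It would be interesting to know which of them have decidable logics, and whether decidability and finite axiomatisability coincide for the logic of a single polyhedron. Another question is whether one can decide if two given polyhedra have the same logic.

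## Appendix A. Additional Lemmas and Proofs

Call a vertex of a complex a *junction* if its link is disconnected and contains an edge.

**Lemma A.1.** *Let $h$ be a p-morphism from a complex of dimension at most $2$ to $G_\iota$. If $h(x)\in\{a,b\}$, then $x$ is a junction.*

*Proof.* Since $h(x)$ has height $2$, so does $x$. Thus $x$ is a vertex of a triangle, and $h(x^+)=h(x)^+$. The set $h(x)^+$ contains two vertices of $C$, and it contains $z$, which is comparable with none of its other elements. So $h(x)^+$ is disconnected, and hence so is $x^+$. ∎

A *gallery* in a poset is a zigzag $m_0,e_1,m_1,\dots,e_k,m_k$, with $k\ge0$, in which each $m_j$ is maximal and $e_j^+=\{m_{j-1},m_j\}$. We allow $m_{j-1}=m_j$. The *upper part* of a region is its set of elements of height at most $1$.

**Lemma A.2.** *Let $G$ have height at most $2$. Let $U$ be the upper part of a region, or a sector contained in a region, or $g^+$ for a regular $g$ of height $2$. Then any two maximal elements of $U$ are the ends of a gallery whose set of terms is $U$.*

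*Proof.* In each case $U$ is an up-set of regular elements of height at most $1$. It is also connected. For the upper part of a region, this is because a zigzag through a regular $g$ of height $2$ can be diverted through the connected set $g^+$.

Regard the maximal elements of $U$ as the vertices of a multigraph, and its other elements as edges or loops. This multigraph is connected, so any two vertices are joined by a walk that traverses every edge. ∎

**Lemma 3.2.** *Conditions (a)–(d) are equivalent.*

*Proof.* (a)⇒(b). By Facts 2.4 and 2.5(a), a rooted up-set of a subdivision of $K$ has a p-morphism $h$ onto $G_\bot$. Choose $\tau$ maximal with $h(\tau)=\bot$. Then $h$ restricts to a p-morphism from $\tau^+$ onto $G$, and $\tau^+$ is isomorphic to the link of $\tau$.

(b)⇒(c) follows from Fact 2.2(d).

(c)⇒(d). Let $X=\Sigma^j\mathrm{lk}(\sigma,K)$. The barycentric subdivision $K'$ has a simplex $\tau$ of dimension $\dim\sigma-j$ with carrier $\sigma$. Its link is PL-homeomorphic to $X$, so some subdivision $L$ of this link has a p-morphism onto $G$.

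The join $\tau*L$ subdivides the closed star of $\tau$. Extend it to a subdivision $K''$ of $K'$. Every simplex of $K''$ containing $\tau$ lies in that star, so $\mathrm{lk}(\tau,K'')=L$. Sending $\tau$ to $\bot$ gives a p-morphism from ${\uparrow}\tau$ onto $G_\bot$. Validity passes to up-sets and to p-morphic images, which gives (d).

(d)⇒(a) holds because $G_\bot$ refutes $\chi(G_\bot)$. ∎

**Lemma 4.3.** *If $X$ subdivides $\Lambda$ and the image of the p-morphism $h:X\to G_\iota$ contains $a$ and $b$, then $h$ maps $Z$ into $C$ with degree $\pm1$.*

*Proof.* By Fact 2.2(d), $X$ has the following properties. Its only junctions are the poles. The edges on $Z$ lie in three triangles, and all other edges lie in at most two. The link of a vertex of $Z$ other than a pole consists of three internally disjoint paths joining its two neighbours on $Z$.

By Lemma A.1, one pole is the only preimage of $a$, and the other is the only preimage of $b$.

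*Claim 1. If $h(x)$ is an edge $\{y,y'\}$ of $C$, then $x$ is a vertex of $Z$, and its two edges on $Z$ are sent to $y$ and $y'$.*

Since $h(x)$ has height $2$, the simplex $x$ is a vertex and $h(x^+)=h(x)^+$. So there are simplexes strictly above $x$ that are sent to $y$ and to $y'$. Each has at least three simplexes strictly above it, because $|y^+|=|y'^+|=3$. Each is therefore an edge on $Z$.

*Claim 2. Let $\tau,\tau'$ be the two edges on $Z$ at a vertex $x$. If $h(x)=h(\tau)=y$ is a vertex of $C$, then $h(\tau')=y$.*

The vertex $x$ is not a pole. So $x^+\setminus\{\tau,\tau'\}$ splits into three connected sets, one in each disc. Each contains one triangle on $\tau$ and one on $\tau'$.

The members of these sets are sent into ${\uparrow}y$. None is sent to $y$, since each has at most two simplexes strictly above it. As $y^+$ is an antichain, $h$ is constant on each of the three sets. The three constants are distinct, because $h(\tau^+)=y^+$. So $h(\tau')\in{\uparrow}y$ lies below three distinct elements of $y^+$, which forces $h(\tau')=y$.

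Now walk around $Z$, starting at the pole sent to $a$. By Claim 1, the first edge is sent to a vertex of $C$. Whenever an edge is sent to a vertex $y$ of $C$, its far endpoint is sent either to $y$ or to an edge of $C$. By Claim 2 or Claim 1 respectively, the next edge is again sent to a vertex of $C$. Hence $h$ maps $Z$ into $C$.

A monotone map induces a simplicial map of order complexes. The order complex of a simplicial complex, under inclusion or reverse inclusion, is its barycentric subdivision. So $h$ induces a simplicial map from the subdivided circle $Z$ to the subdivided circle $C$. The vertex $a$ has exactly one preimage. By Claim 1, the two neighbours of that preimage go to the two different neighbours of $a$. The degree is therefore $\pm1$. ∎

**Proposition 4.4.** *$\iota$ is null-homotopic if and only if $H_\bot$ validates $\mathrm{Log}(P_0)$ for some up-set $H\supseteq\{a,b\}$ of $G_\iota$.*

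*Proof.* Suppose that $H$ exists. By Lemma 3.2(b), the link of a simplex $\tau$ in a subdivision $K'$ of $K_0$ has a p-morphism onto $H$. As $a$ has height $2$, the simplex $\tau$ is a vertex. By Lemma A.1, its link has two junctions. So $\tau$ lies on two edges of $K'$ whose links are disconnected and contain an edge.

We claim that both edges have carrier $uv$, and apply Fact 2.2(d). If the carrier of an edge has dimension at least $2$, its link is a suspension, hence connected or a pair of points. If the carrier is an edge of $K_0$ other than $uv$, its link is a cone with apex $u$ or $v$, hence connected. This proves the claim. It follows that $\tau$ is interior to $uv$, so its link is PL-homeomorphic to $\Lambda$.

Thus there is a p-morphism $h:X\to G_\iota$ as in Lemma 4.3. Define $\rho:G_\iota\to Y$ by
$$\rho(\sigma)=\iota(\sigma)\quad(\sigma\in C),\qquad \rho(\tau',i)=\tau',\qquad \rho(z)=\iota(y_0).$$
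This map is monotone when $Y$ is ordered by reverse inclusion. So $\rho h$ induces a continuous map $|X|\to|Y|$. On $C$, the map $\rho$ induces the barycentric subdivision of $\iota$, which is homotopic to $\iota$. By Lemma 4.3, the restriction of $\rho h$ to $Z$ is homotopic to $\iota$ or to its reverse. Since $Z$ bounds a disc in $|X|$, the loop $\iota$ is null-homotopic.

Conversely, suppose that $\iota$ is null-homotopic. By Fact 2.2(f), it extends to a simplicial map $\varphi:D\to Y$, where $D$ is a triangulated disc with boundary $C$. Glue three copies of the barycentric subdivision of $D$ along their boundary, and attach a path of length two between the barycentres of $a$ and $b$. The resulting complex $X$ is PL-homeomorphic to $\Lambda$.

Define $h:X\to G_\iota$ as follows. The edges and the middle vertex of the attached path go to $z$. Every other simplex is a chain $\kappa$ of simplexes of $D$, in some copy $i$. With $\sigma$ the smallest member of $\kappa$, put
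$$h(\kappa)=\begin{cases}\sigma&\text{if }\kappa\subseteq C,\\ (\varphi(\sigma),i)&\text{otherwise.}\end{cases}$$
Enlarging a chain can only shrink its smallest member, and the ends of the attached path go to $a$ and $b$. So $h$ is monotone. It remains to check that every element above $h(\kappa)$ is the image of a simplex containing $\kappa$.

- If $\kappa\not\subseteq C$, such an element is $(\varphi(\sigma'),i)$ for a face $\sigma'$ of $\sigma$. Add $\sigma'$ to $\kappa$.
- If $\kappa\subseteq C$ and the element is a face $\sigma'$ of $\sigma$, add $\sigma'$ to $\kappa$.
- If $\kappa\subseteq C$ and the element is $(\iota(\sigma'),i')$ for a face $\sigma'$ of $\sigma$, work in copy $i'$. Add $\sigma'$ and a triangle of $D$ containing the largest member of $\kappa$.
- If $\kappa\subseteq C$ and the element is $z$, then $\kappa$ is $\{a\}$ or $\{b\}$. Use an edge of the attached path.

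So $h$ is a p-morphism. Its image $H$ is an up-set containing $a$ and $b$, and $\Lambda\twoheadrightarrow H$. Since $\Lambda\in\mathcal L(K_0)$, Lemma 3.2 shows that $H_\bot$ validates $\mathrm{Log}(P_0)$. ∎

**Theorem 4.5.** *$\mathrm{Log}(P_0)$ is $\Pi^0_1$-complete.*

*Proof.* By Facts 2.2(a,b) and 2.4, a formula lies outside $\mathrm{Log}(P_0)$ if and only if it is refuted in some complex PL-homeomorphic to $K_0$. These complexes can be enumerated by Fact 2.2(e). So the logic is $\Pi^0_1$.

There is a finitely presented group to whose word problem the halting problem is many-one reducible [Boo59]. Fix a connected two-dimensional complex $Y$ with this fundamental group. From a word one computes a simplicial loop $\iota:C\to Y$ representing it, repeating vertices if necessary so that $C$ has length at least $3$. Put
$$\psi_\iota=\bigwedge\{\chi(H_\bot)\mid H\text{ is an up-set of }G_\iota\text{ containing }a,b\}.$$
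By Lemma 3.2 and Proposition 4.4, $\psi_\iota\in\mathrm{Log}(P_0)$ if and only if the word is not the identity. So the logic is $\Pi^0_1$-hard, and in particular it is not recursively enumerable. ∎

**Proposition 5.4.** *For $X$ satisfying $(\ast)$ and $G$ of height at most $2$, we have $X\twoheadrightarrow G$ if and only if there is a plan for $G$ on $X$.*

*Proof.* **From a p-morphism to a plan.** Let $h$ map a subdivision of $X$ onto $G$. We first show that $h(\tau)$ is regular whenever the cell of $\tau$ lies in a piece.

If $\tau$ is not a vertex in a surface piece, then $\mathrm{ht}(\tau)\le1$ and $|\tau^+|\le2$, and $h(\tau)$ inherits both bounds. If $\tau$ is a vertex in a surface piece, then $\tau^+$ is connected, and its elements have regular images by the previous case. So either $h(\tau)\in h(\tau^+)$ is regular, or $h(\tau)^+=h(\tau^+)$ is connected and consists of regular elements. In the latter case $h(\tau)$ is regular too: this is the definition at height $2$, and at height $1$ a connected antichain is a single point.

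The cells of a piece $Q$ are joined by zigzags, so they are all sent into one region $r(Q)$. For a node $x$, let $g(x)$ be $h(x)$ if this is singular, and the region containing $h(x)$ otherwise. Condition 1 holds because regions are up-sets.

Suppose that $h(x)$ is singular. Then $h(x^+)$ consists of regular elements, so it equals $h(x)^+$. The components of $x^+$ correspond to the corners at $x$, and each is sent into one sector $s(x,\ell)$. This sector is connected, consists of regular elements and meets $r(Q(x,\ell))$, so it is contained in that region. Every sector is met by some corner. A non-maximal element of a sector can only be the image of a non-maximal simplex, which belongs to a corner with $\dim\ell=1$. This gives Condition 2.

Singular elements are images of nodes only. Given a region $r$, choose $\tau$ such that $h(\tau)\in r$ has height $\mathrm{ht}(r)$. Then $\mathrm{ht}(\tau)\ge\mathrm{ht}(r)$. So $\tau$ either lies in a piece of dimension at least $\mathrm{ht}(r)$, or is a node adjacent to such a piece. In both cases that piece is assigned $r$. This gives Condition 3.

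**From a plan to a p-morphism.** We label the points of $|X|$ by elements of $G$, using finitely many polyhedral sets, so that:

$(\dagger)$ *the labels occurring in any sufficiently small neighbourhood of a point with label $g$ are exactly the elements of ${\uparrow}g$.*

Such a labelling is constant on the cells of some subdivision, by Fact 2.2(b). Small neighbourhoods of a point in the cell of $\sigma$ meet exactly the cells of ${\uparrow}\sigma$. So $(\dagger)$ says that the labelling is a p-morphism. All galleries below are supplied by Lemma A.2.

*Nodes.* If $g(x)$ is singular, label $x$ by $g(x)$, and choose a maximal element $m(x,\ell)\in s(x,\ell)$ for each corner. If $g(x)$ is a region, choose one maximal element $m$ in it, label $x$ by $m$, and put $m(x,\ell)=m$ for all corners at $x$. In both cases $m(x,\ell)\in r(Q(x,\ell))$.

*Points and edges.* Label a zero-dimensional piece $Q$ by a maximal element of $r(Q)$. For a one-dimensional piece $Q$, take a gallery that covers the upper part of $r(Q)$ and joins the elements chosen for its two corners. Cut $Q$ into open segments labelled $m_0,\dots,m_k$, separated by points labelled $e_1,\dots,e_k$.

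*Surfaces.* For a two-dimensional piece $Q$ we use two patterns. Each is determined by a gallery $m_0,e_1,\dots,m_k$ and is drawn inside an area labelled $m_0$.

- *Rings* are $k$ disjoint nested curves. The $j$-th curve is labelled $e_j$, and the area immediately inside it is labelled $m_j$.
- A *flower* at a point $x$ is formed by $k$ nested triangles with the common vertex $x$ and otherwise disjoint boundaries. Apart from $x$, the $j$-th boundary is labelled $e_j$, and the area immediately inside it is labelled $m_j$.

Both patterns satisfy $(\dagger)$ away from $x$. In a flower, every term of the gallery occurs arbitrarily close to $x$.

First label all of $Q$ by a maximal element $m_Q\in r(Q)$. Then perform the following steps, each time in a neighbourhood small enough to avoid the curves already drawn.

1. At each corner $(x,\ell)$ of $Q$, draw rings for a gallery from $m_Q$ to $m(x,\ell)$ in $r(Q)$. As curves, use copies of $\ell$ scaled down towards $x$.
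2. If $g(x)$ is singular, also draw a flower at $x$ inside this corner, for a gallery that starts at $m(x,\ell)$ and covers $s(x,\ell)$.
3. In an area labelled $m_Q$, draw triangular rings for a gallery covering the upper part of $r(Q)$.
4. For each $g\in r(Q)$ of height $2$, pick a point in an open area labelled by a maximal element above $g$. Draw a flower there for a gallery covering $g^+$, and relabel the point by $g$.

Condition $(\dagger)$ now holds at all points of pieces, and at all nodes whose value is a region. At a node $x$ with singular value, a one-dimensional corner contributes the whole sector $s(x,\ell)$. A zero-dimensional corner contributes $m(x,\ell)$, which is the whole sector if that sector has height $0$. By Condition 2, these contributions make up $g(x)^+$. So $(\dagger)$ holds everywhere.

Finally, a piece $Q$ carries all labels of $r(Q)$ whenever $\dim Q\ge\mathrm{ht}(r(Q))$. By Condition 3, the labelling is onto. ∎

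**Lemma 5.6.** *A poset of height at most $2$ with no plan on any member of $\mathcal L(K)$ has a p-morphic image of size at most $M$ with no such plan, where $M$ is computable from $K$.*

*Proof.* Let $N\ge2$ bound the numbers of nodes, corners and pieces of all members of $\mathcal L(K)$. By Conditions 2 and 3, a poset has no plan in any of the following situations:

- one singular element lies below another;
- there are more than $N$ singular elements;
- some singular element has more than $N$ sectors;
- there are more than $N$ regions.

Let $G$ have no plan, and let $\mathcal A$ be a family of subsets of $G$. By induction on height, define the *type* $q(g)$ to be the triple consisting of $\mathrm{ht}(g)$, the set of members of $\mathcal A$ containing $g$, and the set $q(g^+)$. Order the set $G'$ of types by putting $t<t'$ when $t'$ belongs to the last component of $t$.

Then $q:G\to G'$ is an onto p-morphism that preserves heights, and $q(g^+)=q(g)^+$. It sends regular elements to regular elements. Every member of $\mathcal A$ is a union of fibres of $q$, and $|G'|$ is bounded by a computable function of $|\mathcal A|$. It suffices to choose $\mathcal A$, of size bounded in terms of $N$, so that $G'$ has no plan.

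**Case 1: there are singular elements $g<g'$.** Then $g'$ has height $1$ and $|g'^+|\ge3$. Let $\mathcal A$ consist of the singletons of three elements of $g'^+$. Then $q(g')$ is singular, and hence so is $q(g)<q(g')$. So $G'$ has no plan.

**Case 2: otherwise.** Now every sector lies in a region. A singular element has at least three sectors if its height is $1$, and at least two if its height is $2$.

Select $N+1$ singular elements, $N+1$ sectors of each selected element, and $N+1$ regions, taking all of them whenever there are fewer. Let $\mathcal A$ consist of the singletons of the selected elements, the selected sectors and the selected regions.

Let $s$ be a selected sector of $g$. Then $q(s)$ is a connected up-set, and it is disjoint from the up-set $q(g^+\setminus s)$. So $q(s)$ is a component of $q(g)^+$, and distinct selected sectors of $g$ give distinct components. Hence the selected elements have distinct singular images. If $G$ has more than $N$ singular elements, or one with more than $N$ sectors, then so does $G'$, and we are done.

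Otherwise all singular elements and all sectors have been selected. The regular elements of $G'$ are then exactly the images of regular elements. The argument used for sectors shows that the selected regions have distinct regions as images. If $G$ has more than $N$ regions, then so does $G'$, and we are done again.

In the remaining case, $q$ induces bijections between the singular elements, the sectors of each such element, and the regions of the two posets. These bijections preserve heights, and they preserve the region in which each sector lies. Definition 5.3 uses no other information, so $G'$ has no plan. ∎

**Theorem 5.7.** *For unbranched $K$, the listed formulas axiomatise $\mathrm{Log}(|K|)$, and this logic is decidable.*

*Proof.* Let $L$ be the logic they axiomatise. The list is finite and computable, since $M$ is computable and the existence of a plan is decidable. By Lemma 3.2 and Proposition 5.4, $L\subseteq\mathrm{Log}(|K|)$.

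Conversely, let $\psi\notin L$. By Fact 2.5(b), $\psi$ is refuted in a poset $G_\bot$ that validates $L$, where $G$ has height at most $2$. Suppose that $G$ has no plan on any member of $\mathcal L(K)$, and let $G'$ be the image given by Lemma 5.6. Then $G_\bot$ has a p-morphism onto $G'_\bot$, so it refutes the axiom $\chi(G'_\bot)$. This is a contradiction.

So $G$ has a plan. By Proposition 5.4 and Lemma 3.2, $G_\bot$ validates $\mathrm{Log}(|K|)$, and therefore $\psi\notin\mathrm{Log}(|K|)$.

Decidability follows by enumerating, in parallel, derivations in $L$ and finite posets validating its axioms. ∎

**Corollary 5.8.** *All $d$-dimensional polyhedra in $\mathbb R^n$ have decidable (equivalently, finitely axiomatisable) logics if and only if $d\le2$ or $n\le3$.*

*Proof.* If $d\le2$ or $n\le3$, apply Theorem 5.7. Otherwise let $P\subseteq\mathbb R^n$ be the disjoint union of $P_0$ and a $d$-simplex $\Delta$. Then $\mathrm{Log}(P)=\mathrm{Log}(P_0)\cap\mathrm{Log}(\Delta)$.

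Every poset $H$ occurring in $\psi_\iota$ contains $y_0$, and ${\uparrow}y_0$ is the poset $T_\bot$ of Example 3.3. So $H_\bot$ does not validate $\mathrm{Log}(\Delta)$, and $\psi_\iota\in\mathrm{Log}(\Delta)$ by Lemma 3.2. The reduction in Theorem 4.5 therefore applies to $P$ as well. Hence $\mathrm{Log}(P)$ is not recursively enumerable, so it is neither decidable nor finitely axiomatisable. ∎

**Lemma 6.1.** *If $\Gamma_p\twoheadrightarrow\Gamma_q$, then $p=q$.*

*Proof.* Let $h$ map a subdivision of $\Gamma_p$ onto $\Gamma_q$. Vertices of $\Gamma_q$ have degree $4$, so only original vertices of $\Gamma_p$ can be sent to them. Each open edge of $\Gamma_p$ is therefore sent to a single edge of $\Gamma_q$, which we call its *colour*.

Call a vertex $x$ of $\Gamma_p$ *live* if $h(x)$ is a vertex. At a live vertex, the four colours are the four distinct edges at $h(x)$. At any other vertex, all four colours are equal.

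Consider a triangle $\{i,i+1,i+2\}$. We make three observations.

- It cannot have exactly one live vertex, since all its edges would then have the same colour.
- If exactly two of its vertices are live, their images lie on two distinct common edges, and so coincide.
- If all three are live and $h(x)=h(x')\ne h(x'')$, then $xx''$ and $x'x''$ have the same colour, which is impossible.

So the triangle is of one of three kinds: (i) no vertex is live; (ii) at least two vertices are live, and all live vertices have the same image; (iii) all vertices are live, with distinct images.

Consecutive triangles share two vertices. They are therefore of the same kind, and in case (ii) they have the same common image. Since $h$ is onto, all triangles are of kind (iii). Every edge lies in one of these triangles, so $h$ is a graph homomorphism that is bijective on the edges at each vertex. It is thus a covering of the connected graph $\Gamma_q$, and $q$ divides $p$. As $p$ is prime, $p=q$. ∎

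**Theorem 6.2.** *There are $2^{\aleph_0}$ logics of classes of two-dimensional polyhedra.*

*Proof.* Let $K_p$ be the cone over $\Gamma_p$. Apart from $\Gamma_p$ itself, each member of $\mathcal L(K_p)$ has dimension at most $1$ and at most two vertices of degree at least $3$. No subdivision of such a complex has a p-morphism onto any $\Gamma_q$. By Lemmas 3.2 and 6.1,
$$\chi\big((\Gamma_q)_\bot\big)\in\mathrm{Log}(|K_p|)\iff p\ne q.$$
So the logics $\bigcap_{p\in A}\mathrm{Log}(|K_p|)$, for non-empty sets $A$ of primes $p\ge7$, are pairwise distinct. Since the language is countable, there are exactly $2^{\aleph_0}$ logics of the stated kind. ∎
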